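\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmdef}[theorem]{Theorem-Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\def\ZZ{\mathbb{Z}}
\def\cR{\mathcal{R}}
\def\gl{\mathfrak{gl}}
\def\q{\mathfrak{q}}
\def\fd{\mathfrak{d}}
\def\GL{\mathsf{GL}}
\def\ck{\mathsf{ck}}
\def\del{\operatorname{del}}
\def\sh{\operatorname{sh}}
\def\Tab{\mathsf{Tab}}
\def\BiTab{\mathsf{BiTab}}
\def\In{\mathsf{In}}
\def\Out{\mathsf{Out}}
\def\Rig{\mathsf{Rig}}
\def\Con{\mathsf{Con}}

\begin{document}
\title{Little bumps and crystals for clan words}
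\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg proved that the factorizations of words attached to orbits of the orthogonal and symplectic groups in the flag variety form normal queer crystals, whose components are the fibers of a shifted Edelman-Greene correspondence. He asked whether anything similar holds for $\GL_p\times\GL_q$, the remaining kind of symmetric subgroup of a general linear group. We answer this question for every orbit. We define an Edelman-Greene correspondence for clan words whose recording objects are bitableaux. Its fibers are the components of a normal $\gl_n\oplus\gl_n$-crystal that refines the crystal of Morse and Schilling, and its recording map is a crystal morphism. The correspondence is built from new analogues of Little bumps, for which the recording bitableau is a complete invariant.
\end{abstract}

\section{Introduction}

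This article studies crystals whose elements are factorizations of the words that label chains of orbits in the flag variety. For Borel orbits these are reduced words. Morse and Schilling \cite{MorseSchilling} made their $n$-fold increasing factorizations into a normal $\gl_n$-crystal, and showed that the Edelman-Greene correspondence \cite{EG} describes its components.

Up to conjugacy, the symmetric subgroups of $\GL_N$ are $\mathsf O_N$, $\mathsf{Sp}_N$, and $\GL_p\times\GL_q$ with $p+q=N$. In the first two cases Hiroshima gave the factorizations an action of the queer Lie superalgebra $\q_n$, and the following is known.

\begin{theorem*}[Marberg \cite{Marberg}]
For each orbit of $\mathsf O_N$ or $\mathsf{Sp}_N$, the $\q_n$-crystal of factorizations is normal. Its full subcrystals are the fibers of an insertion map, and the recording map sends each of them isomorphically onto a crystal of shifted tableaux.
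\end{theorem*}

Later refinements, such as \cite{MS,MT}, concern the same two families. The orbits of $\GL_p\times \GL_q$ are indexed by \emph{clans}, and a problem in \cite[\S5.5]{Marberg} asks for crystals on factorizations of clan words and for an insertion algorithm that is a crystal morphism. The closest results are about characters. Burks and Pawlowski \cite{BP} showed that the Stanley symmetric function of a matchless clan is a product of two Schur functions. Marberg and Pawlowski \cite[Theorem D]{MP} extended this to noncrossing clans by geometric methods, and asked for bijective explanations of the resulting tableau formulas.

We solve the problem for all clans, so that the theorem above now has a version for every symmetric subgroup of $\GL_N$. In the new case $\gl_n\oplus\gl_n$ takes the place of $\q_n$, and pairs of tableaux take the place of shifted tableaux. Let $\cR_n(\gamma)$ be the set of $n$-fold increasing factorizations of words for a clan $\gamma$. Section~\ref{ins-sect} defines a correspondence $w\mapsto(P(w),Q(w))$ on this set.

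\begin{theorem*}[Theorem~\ref{main-thm}]
For every clan $\gamma$, the set $\cR_n(\gamma)$ is a normal $\gl_n\oplus\gl_n$-crystal whose diagonal $\gl_n$-crystal is the one of Morse and Schilling. Its full subcrystals are the fibers of $P$, and $Q$ sends each of them isomorphically onto a crystal of semistandard bitableaux.
\end{theorem*}

One consequence is that every clan Stanley symmetric function is a sum of products $s_\lambda s_\mu$, indexed by the leaves of an explicit tree. For noncrossing clans this gives a bijective proof of the formula in \cite{MP}.

Following the strategy of \cite{Marberg}, we work with analogues of Little's bumping operators \cite{Little}. There, an insertion algorithm was available in advance. Here the bumps are used to define the correspondence, and the main difficulty is to prove that the outcome does not depend on which bumps are applied. This yields a clan version of a theorem of Hamaker and Young \cite{HY}.

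\begin{theorem*}[Theorem~\ref{word-thm}]
Two clan words have the same recording bitableau if and only if they are connected by clan Little bumps. The map $Q$ preserves descents, commutes with taking prefixes, and turns Coxeter-Knuth moves into explicit local moves on bitableaux.
\end{theorem*}

Section~\ref{prelim-sect} collects background, and Section~\ref{bump-sect} constructs the bumping operators. The correspondence and the precise statements appear in Section~\ref{factor-sect}. Section~\ref{proof-sect} contains the proofs and closes with two problems that we have not solved.

\section{Preliminaries}\label{prelim-sect}

\subsection{Crystals}

We use the conventions of \cite{BS,Marberg}. Let $\Tab_n(\lambda)$ be the $\gl_n$-crystal of semistandard tableaux of shape $\lambda$. A \emph{normal $\gl_n\oplus\gl_n$-crystal} is a disjoint union of products $\Tab_n(\lambda)\times\Tab_n(\mu)$, with one family of operators acting on each factor. These products are its \emph{full subcrystals}. Its \emph{diagonal} is the union of the $\gl_n$-crystals $\Tab_n(\lambda)\otimes\Tab_n(\mu)$.

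The Coxeter-Knuth move $\ck$ acts on three-letter words by
\[ acb\leftrightarrow cab,\qquad bca\leftrightarrow bac,\qquad a(a+1)a\leftrightarrow(a+1)a(a+1)\qquad (a<b<c),\]
and fixes all others. The move $\ck_i$ applies $\ck$ in positions $i,i+1,i+2$.

The $n$-fold increasing factorizations $w=(w^1,\dots,w^n)$ of the reduced words for a permutation form a normal $\gl_n$-crystal, whose full subcrystals correspond to Coxeter-Knuth classes \cite{EG,MorseSchilling}. The operator $f_i$ sees only the factors $w^i$ and $w^{i+1}$. Since a connected normal $\gl_2$-crystal has at most one element of each weight, this operator has the following description.
\begin{equation}\label{f-eq}
\parbox{0.85\textwidth}{$f_i(w)$ is the unique factorization obtained by applying Coxeter-Knuth moves to $w^iw^{i+1}$ and cutting the result into two increasing words, the first having one letter fewer than $w^i$. If there is no such factorization then $f_i(w)=0$.}
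\end{equation}

\subsection{Clans}

Fix $d\in\ZZ$ and write $\bar k=d+1-k$. A \emph{clan} $\gamma$ of \emph{charge} $d$ is an involution $z=z(\gamma)$ of $\ZZ$, with $z(k)=\bar k$ for all but finitely many $k$, together with a sign on each fixed point. We require the number of $+$ signs minus the number of $-$ signs to be $d$. An \emph{arc} is a pair $(a,b)$ with $a<b=z(a)$. We say that $a$ has type $L$ and $b$ has type $R$. A $(p,q)$-clan in the sense of \cite{BP} becomes a clan of charge $p-q$, with the same words up to translation, when we surround it by nested arcs.

The \emph{core} is $\{1,\dots,d\}$ if $d\geq0$ and $\{d+1,\dots,0\}$ if $d<0$. The \emph{dense clan} has the sign of $d$ at each core position and maps $k\mapsto\bar k$ elsewhere.

An integer $j$ is a \emph{step} of $z$ if $z(j)>z(j+1)$. Taking this step erases $(j,j+1)$ if it is an arc, and otherwise exchanges the contents of positions $j$ and $j+1$. With $\epsilon$ denoting a sign, there are four possibilities:
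\begin{itemize}
\item a \emph{death}, written $j^+$ or $j^-$, turns the arc $(j,j+1)$ into ${+}{-}$ or ${-}{+}$, respectively;
\item $L\epsilon$ becomes $\epsilon L$, or $\epsilon R$ becomes $R\epsilon$;
\item a \emph{separation} $LR\to RL$ makes two crossing arcs disjoint;
\item a step $LL$ or $RR$ makes two nested arcs cross.
\end{itemize}
A word $w$ is \emph{admissible} if its letters are successive steps starting from the dense clan. The resulting involution is its \emph{value} $z(w)$. A \emph{clan word} is an admissible word with a sign chosen at each death. Let $\cR(\gamma)$ be the set of clan words ending at $\gamma$. This set is nonempty, and its elements are determined by their letters. Admissible words are reduced, and $\cR(\gamma)$ is closed under braid moves \cite[\S2]{BP}, \cite[Lemma 3.16]{RS}. Hence the set $\cR_n(\gamma)$ of $n$-fold increasing factorizations of these words is a union of Morse-Schilling crystals.

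In the wiring diagram of a word, wire $k$ starts in position $k$, and the letter $j$ exchanges the wires in positions $j$ and $j+1$. The wires outside the core come in pairs $k<\bar k$, called \emph{left} and \emph{right}. After an admissible word, each pair either occupies the ends of an arc in its original order, or has crossed in a death and is \emph{dead}. A \emph{sign block} is the set of final positions of a dead pair or of a single core wire. An admissible word with value $z(\gamma)$ lies in $\cR(\gamma)$ exactly when each dead pair ends at opposite signs and each core wire ends at the sign of $d$.

Say that $z'$ \emph{covers} $z$ if $z'<z$ is a covering relation in the Bruhat order on the involutions of a large interval. Note the reversal. Write $\del_i(w)$ for $w$ with its $i$th letter deleted.

\begin{lemma}\label{hultman-lem}
Let $w$ be admissible.
\begin{enumerate}
\item[(a)] If $\del_i(w)$ is admissible then $z(w)$ covers its value. Conversely, if $z(w)$ covers $z$, then either some $\del_i(w)$ is admissible with value $z$, or $z$ is obtained from $z(w)$ by joining the final positions of two core wires.
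\item[(b)] If $z'$ covers $z$, and $j$ is a step of $z$ but not of $z'$, then this step takes $z$ to $z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $k\mapsto\bar k$ reverses Bruhat order and turns our involutions into twisted involutions. A fixed reduced expression for the dense clan followed by $w$ is then a reduced expression in the sense of \cite[\S2.3]{Hultman}. The claims are the subword and lifting properties stated there. A deletion from the fixed expression joins two adjacent core positions by an arc, and this arc survives because core wires never cross.
\end{proof}

\subsection{Bitableaux}

Let $\nu=(\lambda,\mu)$ be a pair of partitions, drawn in English notation. The box in row $i$ and column $c$ lies on \emph{diagonal} $c-i$ if it belongs to $\lambda$, and on diagonal $c-i+d$ if it belongs to $\mu$. A box on diagonal $j$ has \emph{content} $2j$ in $\lambda$ and $2j+1$ in $\mu$. A \emph{corner} is a removable box.

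A \emph{standard bitableau} of shape $\nu$ is a filling by $1,\dots,|\nu|$ that increases along rows and columns. We identify it with the word listing the contents of $1,2,\dots,|\nu|$, and its descents are those of this word. The move $\fd_i$ acts in positions $i,i+1,i+2$. It fixes monotone triples, and for $a<b<c$ it is given by
\begin{equation}\label{d-eq}
acb\leftrightarrow cab,\ \ bca\leftrightarrow bac\quad\text{if }c-a>2,
\qquad\quad
acb\leftrightarrow bac,\ \ bca\leftrightarrow cab\quad\text{if }c-a=2.
\end{equation}
These are instances of Assaf's involutions for LLT polynomials \cite{Assaf}. Let $\BiTab^d_n(\nu)$ be the set of pairs of semistandard tableaux of shape $\nu$ with entries at most $n$. We standardize by ordering equal entries by increasing content.

Given a clan, let $X^\pm$ be the set of positions of type $R$ or $\pm$. For the dense clan, $X^+=\ZZ_{>0}$ and $X^-=\ZZ_{>d}$. The \emph{shape} $\sh(\gamma)=(\lambda,\mu)$ is defined by the usual rule: the dense clan has empty shape, and moving an element of $X^+$ (respectively, $X^-$) from $j+1$ to $j$ adds a box on diagonal $j$ to $\lambda$ (respectively, $\mu$). Each $\nu$ is the shape of exactly one \emph{noncrossing} clan $\gamma_\nu$; compare \cite{Wyser1}. Inspecting the four kinds of steps shows that
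\begin{equation}\label{length-eq}
\text{every word in $\cR(\gamma)$ has length }|\sh(\gamma)|+\#\{\text{crossings of }\gamma\}.
\end{equation}

\section{Bumping operators}\label{bump-sect}

The operators in this section are modelled on those of \cite{HMP,Little}. The new features are the signs, and the fact that a single bump may raise some letters and lower others.

\subsection{Marked words}

\begin{lemma}\label{wire-lem}
If $h<k$ are left wires of an admissible word, then it cannot happen both that $h$ crosses $k$ and that $\bar h$ crosses $\bar k$.
\end{lemma}

\begin{proof}
The step at which $h$ crosses $k$ is $LL$ or $L\epsilon$, as neither wire can have type $R$. In the first case the two arcs are nested, and in the second $k$ is dead while $h$ is not. Either way $\bar k$ is still to the left of $\bar h$. So the right wires do not cross first, and by symmetry neither do the left wires.
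\end{proof}

A pair $(w,i)$ is \emph{$z$-marked} if its \emph{base} $v=\del_i(w)$ is admissible with value $z$. It is \emph{$\gamma$-marked} if $v\in\cR(\gamma)$. Let $A=(a,b)$ be an arc of $z$, with wires $k<\bar k$ in $v$, and let $j=w_i$. Consider the positions of these wires after $i-1$ letters. The mark is \emph{inner} for $A$ if $k$ is at $j$ or $\bar k$ is at $j+1$, and \emph{doubly inner} if both hold. It is \emph{outer} if $k$ is at $j+1$ or $\bar k$ is at $j$. For any involution $z'$, let $\chi_{z'}(A)$ be the number of its arcs that have the form $(a,b')$ with $b'\geq b$ or $(a',b)$ with $a'\leq a$.

\begin{lemma}\label{mark-lem}
Let $(w,i)$ be $z$-marked with $w$ admissible.
\begin{enumerate}
\item[(a)] If the mark is outer for $A$, then $z(w)$ is formed from $z$ by making $A$ cross an arc that encloses it.
\item[(b)] If the mark is inner for $A$, then $z(w)$ is formed from $z$ in one of five ways:
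(1) erase $A$;
(2) exchange an end of $A$ with a fixed point under $A$;
(3) replace $A$ by $(a,g)$ and $(e,b)$, for fixed points $g<e$ under $A$;
(4) make $A$ disjoint from an arc that crosses it;
(5) make $A$ cross an arc nested in it.
\item[(c)] The number $\chi_{z(w)}(A)$ is $0$ if the mark is inner, $2$ if it is outer, and $1$ otherwise.
\item[(d)] Suppose the mark is inner or outer but not doubly inner. Then each two-element sign block of $w$ that is not a sign block of $v$ contains exactly one fixed point of $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $w$ is reduced, the two wires beside the mark do not cross in $v$, and passing from $v$ to $w$ exchanges their final positions. If neither wire belongs to $A$, then $A$ is an arc of $z(w)$ and $\chi=1$. Otherwise we may assume by symmetry that one of them is $k$. Let $l$ be the other one. Suppose that in $v$ the wire $l$ ends at $e$ and its partner, if any, ends at $g$.

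If the mark is outer, then $l<k$ is a left wire and $e<a$. Lemma~\ref{wire-lem} applied to $w$ gives $g>b$, which proves (a). If the mark is inner, then $l>k$ and $e>a$, and the cases are as follows.
\begin{itemize}
\item If $l=\bar k$ then we get (1).
\item If $l$ is a left wire then $g<b$ by Lemma~\ref{wire-lem}. When $g>e$ we get (5). When $a<g<e$ we get (3) if $e<b$ and (2) if $e>b$.
\item If $l$ is the right wire of another arc of $z$, then this arc crosses $A$ at the time of the mark. So in $v$ either the two left wires or the two right wires have already crossed, and the other two never do. Thus $g<a$ and $e<b$, and we get (4).
\item In all other cases $l$ is a core wire or is dead in both words. We get (2) if $e<b$ and (1) if $e>b$.
\end{itemize}
Parts (c) and (d) can be read off from this list.
\end{proof}

A clan $\delta$ \emph{covers} $\gamma$ if $z(\delta)$ covers $z(\gamma)$ and the signs agree at all common fixed points; compare \cite{Wyser2}. As the charges are equal, the two signs created in (1) or removed in (3) are then opposite, and the sign moved in (2) is unchanged. Therefore $\sh(\delta)$ strictly contains $\sh(\gamma)$ in cases (1)--(4), and equals it in cases (5) and (a).

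Suppose $(w,s)$ and $(w,t)$ are both $z$-marked, with $s<t$. Undoing their common suffix shows that $\del_s(w_1\cdots w_t)$ and $w_1\cdots w_{t-1}$ have the same value. Hence $w_t$ is the first letter of $w$ that fails to be a step. It follows that
\begin{equation}\label{unique-eq}
\text{a word has at most two $z$-marks, and an admissible word has at most one.}
\end{equation}

\begin{lemma}\label{cover-lem}
\begin{enumerate}
\item[(a)] If $\delta$ covers $\gamma$ and $w\in\cR(\delta)$, then $(w,i)$ is $\gamma$-marked for a unique $i$. For $t<i$ the first $t$ letters of $w$ and of $\del_i(w)$ have the same clan. For $t\geq i$ the clan of $w_1\cdots w_t$ covers that of $\del_i(w_1\cdots w_t)$.
\item[(b)] Let $(w,i)$ be $\gamma$-marked and admissible, with a mark that is inner or outer for some arc. The number of covers $\delta$ of $\gamma$ with $w\in\cR(\delta)$ is two if the mark is doubly inner, and one otherwise.
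\end{enumerate}
\end{lemma}

\begin{proof}
Joining two core positions would change the charge. So Lemma~\ref{hultman-lem} gives an admissible $v=\del_i(w)$ with value $z(\gamma)$. One of the wires beside the mark belongs to an arc of $\gamma$, since otherwise $z(\delta)$ would contain every arc of $z(\gamma)$. Thus all sign blocks of $v$ but at most one are sign blocks of $w$, and these carry the correct signs. The remaining block is correct because the charge is $d$. Hence $v\in\cR(\gamma)$.

A pair that dies before the mark has a wire that does not touch the mark, and this wire ends at a common fixed point of $\gamma$ and $\delta$. Likewise, a common fixed point of two prefixes with $t\geq i$ is carried by the remaining letters to a common fixed point of $\gamma$ and $\delta$. This proves (a). Part (b) follows from Lemma~\ref{mark-lem}(d).
\end{proof}

\begin{lemma}\label{toggle-lem}
Let $(w,i)$ be $\gamma$-marked and not admissible, with a mark that is inner or outer for $A$. Then $w$ has exactly two $\gamma$-marks $s<t$. One is inner for $A$ but not doubly inner, and the other is outer. If $s$ is the outer one, then $w_t$ is a step $LL$ or $RR$ in $\del_s(w)$.
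\end{lemma}

\begin{proof}
Let $b=w_t$ be the first letter that is not a step, and put $u=w_1\cdots w_{t-1}$. We claim there is an $s<t$ such that $i\in\{s,t\}$, the word $u'=\del_s(u)$ is admissible, and $z(u'b)=z(u)$. If $i<t$, take $s=i$ and use Lemma~\ref{hultman-lem}(b). If $i=t$, then $b$ or $b+1$ is an end of an arc of $z(u)$. So $z(u)$ covers its conjugate by $(b,b+1)$, which has equally many fixed points, and Lemma~\ref{hultman-lem}(a) provides $s$. Both $(w,s)$ and $(w,t)$ are therefore $z(\gamma)$-marked.

Let $A'$ be the arc of $z(u')$ that evolves into $A$. The word $u$ marked at $s$ and the word $u'b$ marked at its last letter have the same base and the same value. By Lemma~\ref{mark-lem}(c), these marks are both inner for $A'$, both outer, or both neither. If $b$ were a death in $u'b$, then neither mark of $w$ would be inner or outer for $A$. So $b$ exchanges two positions, and $(w,t)$ has the type opposite to that of the last letter of $u'b$. The mark $s$ is not doubly inner because $z(u)$ and $z(u')$ have equally many fixed points. The mark $t$ is not doubly inner because $b$ is not a step of $z(u)$. If $s$ is outer, then $b$ is a step of $z(u')$ that is outer for $A'$, so it is $LL$ or $RR$.

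It remains to check signs. Each of $u$ and $u'b$ retains all sign blocks of $u'$ but at most one. If $b$ moves a fixed point, then the block of that point is the exception for both words. Otherwise $u'b$ has no exception. Since $u$ and $u'b$ have the same fixed points, they have the same sign blocks. The same then holds for $\del_s(w)$ and $\del_t(w)$, so both lie in $\cR(\gamma)$.
\end{proof}

We refer to passing from one of these two marks to the other as a \emph{toggle}.

\subsection{Clan Little bumps}

Fix a clan $\gamma$ and an arc $A$. Let $\Out(\gamma,A)$ and $\In(\gamma,A)$ be the unions of the sets $\cR(\delta)$ over the covers $\delta$ of $\gamma$ with $\chi_{z(\delta)}(A)=2$ and $\chi_{z(\delta)}(A)=0$, respectively. An outer mark lies beside exactly one wire of $A$. To \emph{push} it, move it to the other side of this wire. That is, add $1$ to the marked letter if the wire is left, and subtract $1$ if it is right.

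\begin{definition}
Given $w\in\Out(\gamma,A)$, mark $w$ as in Lemma~\ref{cover-lem}(a) and push. As long as the word is not admissible, toggle and push again. Let $\beta_{\gamma,A}(w)\in\In(\gamma,A)$ be the final word, with the signs given by Lemma~\ref{cover-lem}(b). If the final mark is doubly inner, make it the death $j^+$ when the last push raised it, and $j^-$ when the last push lowered it.
\end{definition}

There are finitely many marked words that are inner or outer for $A$. Every push and toggle can be reversed, because the sign records the direction of the last push in the only ambiguous case. So the procedure terminates, and $\beta_{\gamma,A}:\Out(\gamma,A)\to\In(\gamma,A)$ is a bijection. We call it an \emph{inward bump} and its inverse an \emph{outward bump}. An inward bump weakly enlarges the shape of the clan. Two clan words are \emph{Little equivalent} if they are connected by bumps.

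\begin{proposition}\label{ck-prop}
Every bump preserves descent sets and commutes with each $\ck_i$.
\end{proposition}

\begin{proof}
For a permutation $x$, Little's operator $\mathfrak b_x$ increments a letter whose deletion leaves a reduced word for $x$. While the word is not reduced, it passes to the unique other such letter and increments that. This operator is invertible, preserves descents, and commutes with each $\ck_i$ \cite{HY,Little}; see also \cite[\S4.1]{Marberg}.

Let $x$ be the permutation of the current base. If a push creates a non-reduced word, then by \eqref{unique-eq} our toggle is Little's. The new mark lies between the same two wires in the opposite order, so the next push has the same direction. Thus our procedure applies $\mathfrak b_x^{\pm1}$ between consecutive reduced words. By the strong exchange condition and \eqref{unique-eq}, the permutation of the current reduced word determines whether we stop, and otherwise determines the next $x$ and the next direction. The final signs depend only on these data. So $w$ and $\ck_i(w)$ undergo the same sequence of operators $\mathfrak b_x^{\pm1}$.
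\end{proof}

\begin{lemma}\label{prefix-lem}
Let $\beta$ be a bump and write $\beta(us)=\tilde u\tilde s$, where $u$ and $\tilde u$ have equal length.
\begin{enumerate}
\item[(a)] We have $\tilde u=\beta_r\cdots\beta_1(u)$ for some $r\geq0$ and some bumps $\beta_j$ in the same direction as $\beta$.
\item[(b)] If $\beta_j\cdots\beta_1(u')$ and $\beta_j\cdots\beta_1(u)$ have the same clan for all $0\leq j\leq r$, then $\beta(u's)=\beta_r\cdots\beta_1(u')\,\tilde s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split the procedure into stretches according to whether the mark is in the prefix or the suffix. While it is in the suffix, the prefix and its clan do not change, by Lemma~\ref{cover-lem}(a). Consider a stretch in the prefix. Let $(\gamma',A')$ be obtained from $(\gamma,A)$ by undoing the current suffix. At the start the prefix is admissible and its clan covers $\gamma'$. While the prefix is not admissible, Lemma~\ref{toggle-lem} for $\gamma'$ gives a toggle inside it, which must be the toggle for the whole word. Once the prefix is admissible again, the procedure stops or toggles into the suffix. So the stretch applies $\beta_{\gamma',A'}^{\pm1}$ to the prefix. This proves (a).

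Between these stretches, every decision depends only on the suffix and on the clan of the prefix. The same is true of the signs in the suffix. This proves (b).
\end{proof}

Write $v\approx w$ if $v$ and $w$ have the same clan, and still have the same clan after any sequence of bumps is applied to both. This is an equivalence relation preserved by bumps. The last two results give the following.

\begin{corollary}\label{cong-cor}
We always have $w\approx\ck_i(w)$. If $u\approx u'$ and $us$ is a clan word then $us\approx u's$.
\end{corollary}

\section{Crystals of factorizations}\label{factor-sect}

\subsection{The correspondence}\label{ins-sect}

We first construct an analogue of the Lascoux-Sch\"utzenberger tree \cite{LS}. Suppose $\gamma$ has crossing arcs $(a,c)$ and $(b,e)$ with $a<b<c<e$. Choose them with $b$ minimal, and then with $a$ minimal. Form $\gamma^\flat$ by replacing them with $(a,e)$ and $A=(b,c)$. The \emph{children} of $\gamma$ are the covers $\delta$ of $\gamma^\flat$ with $\chi_{z(\delta)}(A)=0$.

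\begin{lemma}
We have $\Out(\gamma^\flat,A)=\cR(\gamma)$, and there is no infinite sequence of successive children.
\end{lemma}

\begin{proof}
Making two nested arcs cross creates $1+2r$ crossings, where $r$ is the number of arcs nested between them. By our choice, every other arc of $\gamma^\flat$ that encloses $A$ also encloses $(a,e)$. The first claim now follows from \eqref{length-eq} and Lemma~\ref{mark-lem}(a).

A child has the same length as $\gamma$. It has larger shape unless it arises by case (5) of Lemma~\ref{mark-lem}(b). In that case its involution differs from $z(\gamma)$ only on $[a,e]$ and is lexicographically larger. All changes take place in a fixed finite interval, so the sequence ends.
\end{proof}

Thus $\beta_{\gamma^\flat,A}$ is a bijection from $\cR(\gamma)$ to the disjoint union of the sets $\cR(\delta)$ over the children $\delta$. A \emph{resolution} of $\gamma$ is a sequence of successive children that starts at $\gamma$ and ends at a noncrossing clan $\gamma_\nu$. Its \emph{shape} is $\nu$.

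\begin{definition}
Given $w\in\cR(\gamma)$, apply these bijections until a word $\hat w$ of a noncrossing clan $\gamma_\nu$ is reached. Let $P(w)$ be the resolution that is traversed. Define $Q(w)=Q(\hat w)$ recursively as follows. Write $\hat w=uj$. Then the clan of $\hat u$ is $\gamma_{\nu'}$, where $\nu'$ is $\nu$ minus one box. Form $Q(\hat w)$ by adding this box to $Q(\hat u)$.
\end{definition}

To justify this, note that $\nu$ has a corner on diagonal $j$ exactly when positions $j,j+1$ of $\gamma_\nu$ read ${+}{-}$, ${-}{+}$, $\epsilon L$, $R\epsilon$, or $RL$. In the first four cases there is one such corner, and undoing $j$ gives the noncrossing clan with that corner removed. In the last case there are two. Undoing $j$ then gives a clan with a single crossing, for which $A=(j,j+1)$. By Lemma~\ref{mark-lem}(b), its children are the two clans obtained by the deaths $j^\pm$, and their shapes are $\nu$ with either corner removed. By induction, $Q$ is a bijection from $\cR(\gamma_\nu)$ to the standard bitableaux of shape $\nu$.

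\begin{example}
Let $d=0$, and let $\gamma$ differ from the dense clan by having the arcs $(-2,1)$, $(-1,3)$, and $(0,2)$. Here $A=(-1,1)$, and there are three children, all noncrossing. The four words are bumped as follows.
\[
\begin{array}{l|l|l}
\text{pushes}&\text{shape of }P&\text{contents of }Q\\\hline
(-2,1)\to(-1,1)\to(-1,0)&((1),(1))&0,\,1\\
(2,1)\to(1,1)\to(1,0)&((1),(1))&1,\,0\\
(-1,-2)\to(-1,-1)\to(0^+,-1)&((1,1),\emptyset)&0,\,-2\\
(1,-2)\to(1,-1)\to(0^-,-1)&(\emptyset,(1,1))&1,\,-1
\end{array}
\]
\end{example}

\subsection{Main results}

\begin{theorem}\label{word-thm}
Let $v$ and $w$ be clan words of the same charge.
\begin{enumerate}
\item[(a)] We have $Q(v)=Q(w)$ if and only if $v$ and $w$ are Little equivalent.
\item[(b)] We have $P(v)=P(w)$ if and only if $v\approx w$. In this case $P(vs)=P(ws)$ whenever $vs$ is a clan word.
\item[(c)] The descent sets of $w$ and $Q(w)$ agree, $Q(w_1\cdots w_t)$ is the restriction of $Q(w)$ to $1,\dots,t$, and $Q(\ck_i(w))=\fd_i(Q(w))$.
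\end{enumerate}
\end{theorem}

In particular, neither $Q$ nor the fibers of $P$ depend on our rule for choosing crossings.

For $w\in\cR_n(\gamma)$, define $P(w)$ using the concatenated word. Define $Q(w)$ by writing $i$ in the boxes that record the letters of $w^i$.

\begin{thmdef}\label{bitab-thm}
There is a $\gl_n$-crystal structure on $\BiTab_n^d(\nu)$ with the following lowering operators. The bitableau $f_i(T)$ is the unique one, if any, that has one fewer $i$ and one more $i+1$ than $T$, and whose standardization is obtained from that of $T$ by moves \eqref{d-eq} among the entries coming from $i$ and $i+1$. Section~\ref{crystal-proof-sect} constructs a specific isomorphism $\BiTab_n^d(\lambda,\mu)\cong\Tab_n(\lambda)\otimes\Tab_n(\mu)$, which makes $\BiTab^d_n(\nu)$ the diagonal of a $\gl_n\oplus\gl_n$-crystal.
\end{thmdef}

Bitableaux correspond to domino tableaux through the $2$-quotient. Crystal operators on domino tableaux, and bijections that change the $2$-core, were found by Carr\'e and Leclerc \cite{CL} and van Leeuwen \cite{vL}. The preceding statement is a counterpart of their results, which our proofs do not use.

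\begin{theorem}\label{main-thm}
Let $\gamma$ be a clan of charge $d$.
\begin{enumerate}
\item[(a)] The map $w\mapsto(P(w),Q(w))$ is a bijection from $\cR_n(\gamma)$ to the set of pairs $(P,Q)$ in which $P$ is a resolution of $\gamma$ and $Q\in\BiTab^d_n(\sh(P))$.
\item[(b)] The Morse-Schilling operators preserve $P$ and commute with $Q$.
\item[(c)] The Morse-Schilling crystal $\cR_n(\gamma)$ is the diagonal of a normal $\gl_n\oplus\gl_n$-crystal, whose full subcrystals are the nonempty fibers of $P$. The map $Q$ and all bumps restrict to isomorphisms of full subcrystals.
\end{enumerate}
\end{theorem}

Let $F_\gamma$ be the limit as $n\to\infty$ of the character of $\cR_n(\gamma)$. Up to conventions, this is the clan Stanley symmetric function of \cite{BP,MP}.

\begin{corollary}
We have $F_\gamma=\sum c_{\gamma\lambda\mu}\,s_\lambda s_\mu$, where $c_{\gamma\lambda\mu}$ is the number of resolutions of $\gamma$ with shape $(\lambda,\mu)$.
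\end{corollary}

\section{Proofs of the main results}\label{proof-sect}

\subsection{Reduction to noncrossing clans}

We will prove the following two statements for all $m$.
\begin{description}
\item[$\Rig(m)$:] Little equivalent words of length $m$ whose clans are noncrossing are equal.
\item[$\Con(m)$:] For $|\nu|=m$, all words in $\cR(\gamma_\nu)$ are equivalent under $\approx$.
\end{description}
If $\Rig(t)$ holds, then bumps preserve $Q$ on words of length $t$. By Lemma~\ref{prefix-lem}(a) and the recursive definition, $Q(w_1\cdots w_t)$ is then the restriction of $Q(w)$ for every longer word $w$.

\begin{lemma}\label{des-lem}
Let $w\in\cR(\gamma_\nu)$ end in the letters $i,j$. The last box of $Q(w)$ is on diagonal $j$. The previous box is on diagonal $i$, or else $i=j\pm1$ and it is on diagonal $j$. Moreover, $Q$ preserves descents on all clan words.
\end{lemma}

\begin{proof}
The letter $i$ can change only if $j$ is a separation, during the bump along $A=(j,j+1)$. If it is ever marked, then $i=j\pm1$, it is pushed to $j$, and the bump ends. For $i=j-1$ this produces $j^+$, so the last two contents are $2j,2j+1$. For $i=j+1$ they are $2j+1,2j$. So $w$ and $Q(w)$ agree about the last descent in all cases. Now use induction and Proposition~\ref{ck-prop}.
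\end{proof}

\begin{lemma}\label{move-lem}
Assume $\Rig(t)$ for $t<m$. Then $Q(\ck_i(w))=\fd_i(Q(w))$ for all words of length at most $m$.
\end{lemma}

\begin{proof}
By Proposition~\ref{ck-prop} and induction, we may assume that $w\in\cR(\gamma_\nu)$ has length $m$ and that $i=m-2$. The bitableaux $Q(w)$ and $Q(\ck_i(w))$ have the same shape and the same first $m-3$ boxes. Let $a<b<c$ be the other three contents. By Lemma~\ref{des-lem}, the move fixes the monotone orders and matches the valid orders among $acb,bca$ with those among $bac,cab$. If two of the three boxes are adjacent, then each of these lists has at most one valid order, so the move is $\fd_i$.

Otherwise all three boxes are corners, and it suffices to show that $bac$ is matched with $bca$. Two of the corners lie in the same partition, so the diagonals $j$ of $a$ and $k$ of $c$ satisfy $k-j\geq2$. If $Q(w)$ ends in $bac$, then Lemma~\ref{des-lem} gives $w=uhjk$ with $h>j$. The word $uhkj\in\cR(\gamma_\nu)$ has the same first $m-2$ boxes, and its last box is on diagonal $j$. So its bitableau ends in $bca$. Hence $h<k$, and $uhkj=\ck_i(w)$.
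\end{proof}

\begin{lemma}\label{rig-lem}
Assume $\Rig(t)$ for $t<m$, and let $|\nu|=m$.
\begin{enumerate}
\item[(a)] Suppose $w\approx w_1$ lie in $\cR(\gamma_\nu)$ and have different last boxes. Then no other word of a noncrossing clan is Little equivalent to $w$.
\item[(b)] $\Con(m)$ implies $\Rig(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose a sequence of bumps takes $w$ to $w'\in\cR(\gamma_{\nu'})$. The first $m-1$ boxes are preserved, so it is enough to show that $\nu'=\nu$. In (a), the same bumps take $w_1$ into $\cR(\gamma_{\nu'})$. Thus $\nu'$ contains two different shapes obtained from $\nu$ by removing a box, and $\nu'=\nu$.

In (b), this argument applies if $\nu$ or $\nu'$ has two corners. Otherwise each is a single rectangle, and they can differ only if $m\leq2$. For $m=2$ descents distinguish a row from a column. For $m=1$, a bump pushes its one letter across a left wire or across a right wire, and our sign rule keeps these two families of words apart.
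\end{proof}

\subsection{Proofs in charge zero}\label{zero-sect}

In this subsection $d=0$. We assume $\Rig(t)$ and $\Con(t)$ for $t<m$, and prove $\Con(m)$. Fix $\nu$ of size $m$. By Corollary~\ref{cong-cor}, the words in $\cR(\gamma_\nu)$ with a given last box are all equivalent under $\approx$. Call two corners \emph{linked} if the corresponding words are equivalent. We must link all corners.

The reflection $k\mapsto1-k$ negates letters and commutes with bumps. It exchanges $\lambda$ and $\mu$ while transposing them. Write $\xi_{k,l}$ for the rectangle with $k$ rows and $l$ columns, with its corner removed.

\begin{lemma}\label{link-lem}
All corners of $\nu$ are linked, except possibly when $\nu$ is $((1),(1))$ or, up to reflection, is $(\xi_{k,l},(1))$ with $k\geq2$ and $l\in\{k,k+1\}$. In the latter case the two corners of $\xi_{k,l}$ are linked.
\end{lemma}

\begin{proof}
By Lemma~\ref{move-lem}, two corners are linked if $\fd_{m-2}$ can change the last box from one to the other. For corners with contents $c<c'$, this happens whenever removing both leaves a corner of intermediate content. That links consecutive corners of the same partition. So we need only link a corner of $\lambda$ to a corner of $\mu$.

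Let $c<c'$ belong to different partitions. They are linked if a third corner lies between them. They are also linked if the box above $c$ becomes a corner when $c$ is removed. Indeed, that box has content $c+2$, so either it is intermediate, or $c'=c+1$ and $\fd_{m-2}$ takes $(c+2,c,c+1)$ to $(c+1,c+2,c)$. The same holds for the box to the left of $c'$.

Suppose none of these links exists. Nonconsecutive corners then lie in the same partition, so there are at most three corners. If there are two, then $c$ is the end of a partition with one row and $c'$ is the end of a partition with one column. Thus $0\leq c<c'\leq1$ and $\nu=((1),(1))$. If there are three, then the middle corner is a whole partition, which we may take to be $\mu$. The other two are the corners of some $\xi_{k,l}$, with contents $2(l-k)\pm2$. These lie on either side of $1$, so $l-k\in\{0,1\}$.
\end{proof}

Rectangles cause a similar difficulty in Ta\c{s}k{\i}n's relations for domino insertion \cite{Taskin}. We treat the exceptional shapes by following explicit pairs of words through all bumps.

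A clan is \emph{one-sided} if $\mu=\emptyset$ in its shape. Equivalently, positions $\leq0$ have type $L$ or $+$, and positions $\geq1$ have type $R$ or $-$. A step preserves this property unless it is a letter $0$ other than $0^+$. A word of length less than $m$ is \emph{pure} if $\mu=\emptyset$ in the shape of its bitableau. Purity is preserved by bumps, and the clan of a pure word is one-sided.

\begin{lemma}\label{side-lem}
\begin{enumerate}
\item[(a)] If $\gamma$ is one-sided, then each push in $\beta_{\gamma,A}$ moves a nonzero letter toward $0$. A letter reaches $0$ only at the last push. If it arrives from $1$, then the resulting clan is not one-sided.
\item[(b)] In a pure word, a letter whose box is on diagonal $j$ is $\geq j$ if $j>0$, and is $\leq j$ if $j\leq0$. No letter $1$ in a pure word is a step $RR$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the left wire of $A$ stays in positions $\leq0$ and the right wire in positions $\geq1$. A marked letter $0$ is always a step at its own time. If the word were not admissible, then this step would not be a death, and toggling would place it in a word of $\cR(\gamma)$. That is impossible. A push from $1$ to $0$ gives $0^-$ or a step that is not a death.

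For (b), the bumps that resolve a pure word involve only one-sided clans, and each letter of the resolved word equals the diagonal of its box. So the inequalities follow from (a). If $1$ were a step $RR$, then the prefix ending there could be bumped by pushing this letter to $0$, contradicting purity.
\end{proof}

Call two letters \emph{opposite} if one is $\leq0$, the other is $>0$, and they differ by at least $2$.

\begin{lemma}\label{swap-lem}
Let $s\leq0<t$ be opposite, and let $ust$ and $uts$ be words of a one-sided clan. Apply a bump to both, and assume that at least one image has a one-sided clan. Then one of the following holds.
\begin{enumerate}
\item[(i)] The images are $\tilde u\tilde s\tilde t$ and $\tilde u\tilde t\tilde s$, where $\tilde s\leq0<\tilde t$ are opposite.
\item[(ii)] The bump is inward, and the images are $\tilde u\,0\,1$ and $\tilde u\,1\,0$. If $(0,1)$ is an arc of $z(\tilde u)$ then $\tilde u\,1\,0$ is not one-sided. Otherwise $\tilde u\,0$ is not one-sided.
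\end{enumerate}
\end{lemma}

\begin{proof}
While the last two letters commute, the two procedures differ only by exchanging them. By Lemma~\ref{side-lem}(a), outward pushes move these letters apart, and inward pushes cannot bring $t$ to $0$. So (i) holds unless a push produces $(s,t)=(0,1)$. If $s$ was pushed, then both procedures stop. If $t$ was pushed, then $s=0$ is a death in the base and position $2$ has type $R$. Both words are then admissible, so again both procedures stop. Finally, if $(0,1)$ is an arc then $\tilde u\,1\,0$ ends in a separation, and otherwise the last letter of $\tilde u\,0$ is not a death.
\end{proof}

\begin{lemma}
The corners of $\nu=((1),(1))$ are linked.
\end{lemma}

\begin{proof}
The two words are $(-1,0)$ and $(1,0)$. We show that bumps preserve pairs $(t,x),(-t,x)$ with $|x|<|t|$. The steps $\pm t$ give the same clan when $t\neq0$, so the two procedures mirror each other as long as $t\neq0$. Inward pushes lower absolute values and outward pushes raise them. If a push gives $|x|=|t|>0$, then the word is not admissible, so the other letter is pushed next and the inequality is restored. To push $t$ to $0$ we would need $x=0$, and $A$ would have to be the arc with wires $0$ and $1$. But this pair is dead in the base.
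\end{proof}

Now let $\nu=(\xi_{k,l},(1))$ be exceptional. A \emph{couple} is a pair of words of length $m$, with the same clan, of the form
\[W=u\,p\,q\,r\,s,\qquad W'=u\,p'\,q\,r'\,s',\qquad p'r's'=\ck(prs).\]
We require $q$ to be opposite to both $p$ and $p'$, and the first $m-2$ letters of each word to have a one-sided clan. Put $V=u\,q\,p\,r\,s$ and $V'=u\,q\,p'\,r'\,s'=\ck_{m-2}(V)$.

We use tildes for images under a bump. Always $\tilde V'=\ck_{m-2}(\tilde V)$. Apply Lemmas~\ref{prefix-lem} and \ref{swap-lem} to the first $m-2$ letters of $W$ and $V$, and also of $W'$ and $V'$. It follows that outward bumps take couples to couples. Suppose the first $m-2$ letters of $W$ and of $W'$ are pure. Then an inward bump also gives a couple, unless case (ii) of Lemma~\ref{swap-lem} occurs for $W$ or $W'$. We then say that this word \emph{breaks}. By Lemma~\ref{side-lem}(a), the letters $0$ and $1$ of the broken word do not move again during the bump.

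\begin{lemma}
If $l=k+1$ then all corners of $\nu$ are linked.
\end{lemma}

\begin{proof}
Choose $W_0=u\,p\,q\,r\,s\in\cR(\gamma_\nu)$ with last contents $2,0,4,1$. Then $s=0$, and $p\geq1$, $q\leq0$, $r\geq2$ by Lemma~\ref{side-lem}(b). As $W_0$ is reduced, $q\neq0$ and $p\neq r$. If $p>r$ then $\ck(pqr)=qpr$, whereas \eqref{d-eq} takes $(2,0,4)$ to $(2,4,0)$. This would give $q$ a box of content $2$ in a pure word. So $p<r$, and $W_0$ forms a couple with $W_0'=u\,p\,q\,0\,r$. The last contents of $W'_0$ are $2,0,1,4$.

It suffices to show that no break ever occurs as bumps are applied to this couple. Suppose $W'$ breaks, so that $\tilde W'=\tilde u\,1\,0\,r'\,s'$. Descents give $r'>0$. By Lemma~\ref{side-lem}(b), positions $1$ and $2$ both have sign $-$ after the steps $1,0$, so $r'\geq2$. Then $\ck(1,0,r')$ leaves the first letter in place, and hence also its box. But \eqref{d-eq} takes $(2,0,1)$ to $(1,2,0)$, contradicting Lemma~\ref{move-lem}.

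Suppose only $W$ breaks. The prefix $\tilde u\,1\,0$ is pure, so by Lemma~\ref{swap-lem}(ii) the first $m-3$ letters of $V$ cease to be one-sided. This persists under further inward bumps, so it holds for $\tilde V$ and $\tilde V'$. But the first $m-2$ letters of $\tilde V'$ have the same clan as the pure prefix of $\tilde W'$, a contradiction.
\end{proof}

When $l=k$, breaks do occur. A \emph{special couple} is a pair of words with the same clan, of the form
\[W=u\,0\,1\,c\,0,\qquad W'=u\,0\,1\,0\,c,\qquad c<0,\]
where $u\,0\,1$ is pure with last contents $0,2$. If $c=-1$, we also require that $z(u)$ has the arcs $(-1,2)$ and $(0,1)$, and that the common clan reads ${+}{-}{+}{-}$ in positions $-1,0,1,2$. Among all couples and special couples, $W'$ determines $W$.

\begin{lemma}\label{special-lem}
An outward bump takes a special couple to a couple or a special couple.
\end{lemma}

\begin{proof}
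Let the bump be $\beta_{\gamma,A}^{-1}$. First suppose $c\leq-2$, so that the two procedures agree while the last two letters commute. If the last letter of $W$ is the initial mark, then $\gamma$ is one-sided and that letter moves right, because positions $0,1$ read ${+}R$ just before it. Otherwise it is never marked, by the last sentence of Lemma~\ref{toggle-lem}. In both cases $c$ can only move left. So the images have the form
\begin{equation}\label{plain-eq}
\tilde W=\tilde u\,p\,q\,r\,s,\qquad \tilde W'=\tilde u\,p\,q\,s\,r,\qquad r<0\leq s,\quad s-r\geq2.
\end{equation}
Here $p\leq0<q$ by purity, and $s<q$ by descents. If $(p,q)=(0,1)$, this is a special couple. Otherwise $p$ and $q$ are opposite, and reducedness gives $p<s$ and $p\neq r$. If $p<r$, then $\ck(pqr)=qpr$, while $\ck(0,1,c)=(0,c,1)$. This would make $\tilde u\,q$ Little equivalent to $u\,0$, contradicting Lemma~\ref{side-lem}(b). So $r<p<s$, and \eqref{plain-eq} is a couple.

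Now let $c=-1$. Deleting one of the last four letters gives the same three clans for $W$ and for $W'$. In positions $-1,0,1,2$ they read $LR{+}{-}$, ${+}LR{-}$, and ${+}{-}LR$. So either $\gamma$ is one of these, or both marks lie in $u$.

If $\gamma$ is the first or second clan, then the first push changes the final two letters of $W$ to $(-2,0)$ or $(-1,1)$, and those of $W'$ to the same letters in reverse order. The preceding argument then leads to \eqref{plain-eq}.

If $\gamma$ is the third clan, then the letter $1$ of $W$ is pushed to $2$. In $W'$ the first letter after $u$ is pushed from $0$ to $-1$, and after a toggle the letter $1$ is pushed to $2$. The words now end in $(0,2,-1,0)$ and $(-1,2,0,-1)$, marked at the letter $2$. Commute this letter next to $u$. The rest of both procedures takes place in these $m-3$ letters, and ends by making the arc $(-1,2)$ of $z(u)$ cross an enclosing arc. The other three letters are still steps afterwards. So the images end in $(0,q,-1,0)$ and $(-1,q,0,-1)$ with $q\geq2$, and form a couple.

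Finally, suppose the marks lie in $u$. The clan of $u$ then covers a one-sided clan $\gamma'$ in which $0,1,-1,0$ are successive steps. We claim that $(-1,2)$ and $(0,1)$ are arcs of $\gamma'$. They cross no arc of $z(u)$, and cases (3) and (4) of Lemma~\ref{mark-lem}(b) enlarge $\mu$. So one of them could be new only by case (2), and then one of $-1,0,1,2$ would be a sign of $\gamma'$. A sign at $-1$ or $2$ prevents $0,1,-1$ from being successive steps. A sign at $0$ or $1$ makes both of the steps $0,1$ add boxes to $\mu$, although $\sh(\gamma)$ is contained in the shape of the clan of $W$, which has $\mu=(1)$. This proves the claim. The bump therefore changes two other arcs and leaves the last four letters alone, so the result is a special couple.
\end{proof}

\begin{lemma}
If $l=k$ then all corners of $\nu$ are linked.
\end{lemma}

\begin{proof}
Let $\eta$ be the $k\times k$ square without its last $2\times2$ block, and choose $u\in\cR(\gamma_{(\eta,\emptyset)})$. The words $W_0=(u,0^+,1,-1,0^-)$ and $W_0'=(u,0^+,1,0,-1^+)$ form a special couple in $\cR(\gamma_\nu)$. Their last contents are $0,2,-2,1$ and $0,2,1,-2$. By Lemmas~\ref{link-lem} and \ref{rig-lem}(a), every word Little equivalent to $W_0'$ has a clan whose shape is contained in $\nu$.

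We show that every sequence of bumps takes $(W_0,W_0')$ to a couple or a special couple. Outward bumps have been dealt with. Let $\beta$ be an inward bump applied to such a pair $(W,W')$.

Suppose the pair is special or $W'$ breaks. Then $\tilde W'=\tilde u\,0\,1\,r'\,s'$, and descents give $s'<r'\leq0$. Since \eqref{d-eq} takes $(0,2,1)$ to $(1,0,2)$, the move $\ck$ must change the first letter of $(0,1,r')$. So $r'=0$. If $s'=-1$, then this step is a death $-1^+$, as any other possibility adds a second box to $\mu$. Thus $\tilde W'$ belongs to a special couple $(W^*,\tilde W')$. By Lemma~\ref{special-lem}, the pair $(\beta^{-1}(W^*),W')$ is a couple or a special couple. Hence $\beta^{-1}(W^*)=W$ and $W^*=\tilde W$.

It remains to rule out that only $W$ breaks. At that moment the first $m-2$ letters of $V$ become $\tilde u\,1\,0$, where $(0,1)$ is an arc of $z(\tilde u)$, and their clan is not one-sided. We claim that they do not change again. If the procedure for $V$ continues, then it toggles to one of the last two letters, and the base must cease to be one-sided by that letter. The first $m-2$ letters of the base are one-sided. Its next letter is negative, by Lemma~\ref{side-lem} applied to the pure prefix of $W$ of length $m-1$. So the toggle goes to the last letter, which is $0$, and the clan of the base has $X^-=\{0,2,3,\dots\}$. That letter is pushed to $\pm1$, where it is a step. The procedure then stops, which proves the claim.

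Since $W'$ does not break, we get $\tilde W'=\tilde u\,p'\,1\,r'\,s'$ with $p'<0$. The letter $1$ here is a step $RR$ in a pure prefix, contradicting Lemma~\ref{side-lem}(b).
\end{proof}

This proves $\Con(m)$. By Lemma~\ref{rig-lem} and induction, $\Con(m)$ and $\Rig(m)$ hold for all $m$ when $d=0$.

\subsection{Proofs in arbitrary charge}\label{crystal-proof-sect}

\begin{proof}[Proof of Theorem~\ref{word-thm}]
Let $d\neq0$ and let $M$ be large. Choose a word $\rho$ for the noncrossing clan of charge $0$ with shape $((M^d),\emptyset)$ if $d>0$, or $(\emptyset,(M^{-d}))$ if $d<0$. On a long interval around the origin, this clan is a translate of the dense clan of charge $d$. After translating letters, the map $w\mapsto\rho w$ therefore takes clan words of charge $d$ with bounded letters to clan words of charge $0$. It preserves being noncrossing, and two words have the same clan exactly when their images do. It also respects pushes and the sign rule, and by \eqref{unique-eq} it respects toggles. For any finite sequence of bumps we can take $M$ large enough for all this to apply. So $\Con(m)$ in charge $d$ follows from $\Con(m)$ in charge $0$, and Lemma~\ref{rig-lem} then gives $\Rig(m)$.

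Every word $w$ is Little equivalent to $\hat w$, and $Q$ is injective on words of noncrossing clans. So (a) follows from $\Rig$. Each fiber of $P$ is the preimage of some $\cR(\gamma_\nu)$ under a sequence of bumps, and equivalent words follow the same resolution. So (b) follows from $\Con$ and Corollary~\ref{cong-cor}. Part (c) follows from Lemmas~\ref{des-lem} and \ref{move-lem} and the remark preceding them.
\end{proof}

\begin{proof}[Proof of Theorem-Definition~\ref{bitab-thm} and Theorem~\ref{main-thm}]
On words, $Q$ is a descent-preserving bijection from each fiber of $P$ to the standard bitableaux of the same shape. Standardization turns this into the bijection in Theorem~\ref{main-thm}(a). Coxeter-Knuth moves preserve $P$ and correspond to the moves $\fd_i$. Comparing with \eqref{f-eq}, we see that the operators in Theorem-Definition~\ref{bitab-thm} are well defined and that Theorem~\ref{main-thm}(b) holds.

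Next, negate all signs and translate by $-d$. This takes the noncrossing clan of charge $d$ and shape $(\lambda,\mu)$ to the one of charge $-d$ and shape $(\mu,\lambda)$. It only translates the letters of words, so it is an isomorphism of Morse-Schilling crystals. Adding $2d-1$ to the contents of $(\mu,\lambda)$ in charge $-d$ gives the contents of $(\lambda,\mu)$ in charge $d-1$. The moves \eqref{d-eq} depend only on differences of contents. Using $Q$ in both charges, we obtain crystal isomorphisms
\[\BiTab^d_n(\lambda,\mu)\ \cong\ \BiTab_n^{-d}(\mu,\lambda)\ \cong\ \BiTab^{d-1}_n(\lambda,\mu).\]

Composing these identifies $\BiTab^d_n(\nu)$ with $\BiTab^D_n(\nu)$ for $D=\max\{d,|\nu|\}$. In charge $D$, every content in $\mu$ exceeds every content in $\lambda$ by more than $2$. So the moves \eqref{d-eq} are Haiman's elementary dual equivalences \cite{Haiman} on the skew shape with components $\lambda$ and $\mu$. Two skew tableaux with entries $i,i+1$ lie on the same $i$-string exactly when they are dual equivalent. Hence $\BiTab^D_n(\nu)$ is the usual crystal on this skew shape, namely $\Tab_n(\lambda)\otimes\Tab_n(\mu)$.

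Finally, pull back the $\gl_n\oplus\gl_n$-crystal $\Tab_n(\lambda)\times\Tab_n(\mu)$ to each fiber of $P$ through this isomorphism and $Q$. The diagonal is the Morse-Schilling crystal by part (b). By Theorem~\ref{word-thm}, bumps preserve $Q$ and take fibers to fibers, so they restrict to isomorphisms. This proves (c).
\end{proof}

\subsection{Open problems}

The two families of operators in Theorem~\ref{main-thm}(c) are computed through $Q$. Unlike the queer operators in \cite{Marberg}, they are not given by a rule on two adjacent factors.

\begin{problem}
Describe these operators directly on $\cR_n(\gamma)$.
\end{problem}

Our results cover the symmetric subgroups of $\GL_N$ only. For the other classical symmetric pairs, the noncrossing formulas in \cite[Theorem D]{MP} involve $Q_\lambda Q_\mu$, $P_\lambda P_\mu$, and Schur $S$-functions. They suggest crystals for $\q_n\oplus\q_n$ and $\gl(n|n)$.

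\begin{problem}
Extend Theorems~\ref{word-thm} and \ref{main-thm} to types B, C, and D.
\end{problem}

\end{document}
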